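\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\dsg}{\textsc{DSG}}
\newcommand{\settle}{\texttt{settle}}

\title{$(1-\eps)$-approximate fully dynamic densest subgraph:\\
one data structure and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the problem of approximating the densest subgraph (\dsg) of
  a multigraph under edge insertions and deletions. The main theorem of
  Chekuri and Quanrud \cite{CQ22} states that a $(1-\eps)$-approximation
  can be maintained in linear space, with $O(\log^2 n/\eps^4)$ amortized
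  and $O(\log^3 n\log\log n/\eps^6)$ worst-case update time. We give a
  short, self-contained proof. In place of three successive data
  structures we use a single routine, which inspects two edges per step.
  The routine divides each edge between its endpoints and makes the
  endpoint with the larger part responsible for checking it. As a
  by-product, the worst-case update time drops to $O(\log^3 n/\eps^4)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices and $m$
edges. The \emph{density} of a nonempty set $S\subseteq V$ is
$|E(S)|/|S|$, where $E(S)$ consists of the edges inside $S$. The
\emph{densest subgraph problem} (\dsg) asks for a set of maximum density,
and we write $\rho$ for this maximum. A static instance can be solved
exactly by network flow \cite{Gol84} or by linear programming
\cite{Cha00}.

This paper concerns the \emph{fully dynamic} version. The graph starts
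with no edges, and edges arrive and leave one at a time. Between updates
one may ask for an estimate of $\rho$, or for a set whose density is
close to $\rho$. Sawlani and Wang \cite{SW20} were the first to reach a
$(1-\eps)$-approximation with polylogarithmic update time, namely
$O(\log^4 n/\eps^6)$ in the worst case. Chekuri and Quanrud \cite{CQ22}
then gave a linear-space data structure whose stated update time is
$O(\log^2 n/\eps^4)$ amortized and, at the same time,
$O(\log^3 n\log\log n/\eps^6)$ in the worst case.\footnote{These are the
  bounds in the abstract and introduction of \cite{CQ22}. The final
  corollary for graphs prints a smaller amortized bound, but it is
  derived from a structure with amortized time $O(\log^2 n/\eps^4)$.}

\subsection{Motivation and contribution}

The argument of \cite{CQ22} builds an amortized data structure, then a
deamortized one, and then a third for graphs of low density. Each needs
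its own invariants, and the last two are run side by side. Our aim is to
obtain all of the guarantees from one simple structure.

\begin{theorem}\label{thm:main}
  For every $\eps\in(0,1/2]$ there is a deterministic data structure for
  a fully dynamic multigraph with the following properties.
  \begin{itemize}
  \item It occupies $O(m+n)$ space, independently of $\eps$.
  \item It returns a value $\lambda\in[(1-\eps)\rho,\rho]$ in $O(1)$
    time, and lists a set of density at least $\lambda$ in $O(1)$ time
    per vertex.
  \item Every update takes $O(\log^2 n\log(2+\rho)/\eps^4)$ time in the
    worst case, which is $O(\log^3 n/\eps^4)$.
  \item The amortized update time is $O(\log^2 n/\eps^4)$.
  \end{itemize}
\end{theorem}

This contains the main theorem of \cite{CQ22}, with a smaller worst-case
bound. The proof uses no outside results. We do not treat the hypergraph
extension, or the faster variant with additive error, that also appear in
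\cite{CQ22}.

\subsection{Technical overview in the context of related work}

We keep the framework of earlier work. Each edge is cut into
$b=\Theta(\log n/\eps^2)$ tokens, which are placed on its endpoints
\cite{SW20}. No token may sit at an endpoint whose load is much higher
than that of the other endpoint, and this condition is restored by moving
tokens along a path \cite{KKPS14}. We measure ``much higher'' by a ratio
$1+O(1/b)$, an idea of \cite{CQ22} and of Christiansen, Holm, van der
Hoog, Rotenberg and Schwiegelshohn \cite{CHH22}. The paths then have
length $O(b\log(2+\rho))$. Round-robin checking of neighbors comes from
\cite{SW20}. Storing tokens as counters, and keeping edges in buckets
according to outdated loads, come from \cite{CQ22,CCH24}.

The hard part is finding the next edge of the path. A vertex of load $d$
may hold tokens of about $d$ edges, and it has to look at each of them
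whenever its load has moved by about $d/b$. The worst-case structures of
\cite{CQ22,CCH24} therefore scan up to $\Theta(b)$ edges at every vertex
of the path. To offset some of this cost, \cite{CQ22} handles low and
high densities separately.

We avoid the scan. Call the endpoint with the majority of an edge's
tokens its \emph{owner}. A vertex of load $d$ owns only $O(d/b)$ edges,
so it can afford to check just \emph{one} of them each time its load
changes. The other endpoint does no scanning at all. It keeps such edges
sorted by the load that their owners last reported, and checks only the
extreme one. Rounding to the majority endpoint is used in \cite{CCH24} to
output an integral orientation. To our knowledge, its use for dividing
the work of checking, and the resulting worst-case bound, are new.

The amortized bound needs no change to the algorithm. We use a convex
potential of the loads, minus its minimum for the current graph. A
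potential of this form, for a different algorithm, is used by De Man,
Dhulipala, Gowda and Wang \cite{DDGW26}, who also exploit the fact that a
vertex has a large share of only few edges. Our analysis rests on the
observation that all locally optimal orientations have similar loads.
This is a crude form of a theorem of Christiansen, van der Hoog and
Rotenberg \cite{CHR25}, and we prove it directly.

\subsection{Other related work}

Dynamic low-degree orientations go back to Brodal and Fagerberg
\cite{BF99}. Bhattacharya, Henzinger, Nanongkai and Tsourakakis
\cite{BHNT15} obtained a $(1/4-\eps)$-approximation for dynamic \dsg{} in
polylogarithmic amortized time. The joint paper \cite{CCH24} of the
authors of \cite{CQ22} and \cite{CHH22} gives a $(1-\eps)$-approximation
in $O(\log^3 n\log\rho/\eps^6)$ worst-case time and, by a different
procedure, in $O(\log^2 n\log\rho/\eps^4)$ amortized time. Both are
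slower than the bounds stated in \cite{CQ22}.\footnote{The analysis of
  deletions in \cite{CQ22} bounds a number of arcs \emph{leaving} a
  vertex by the in-degree of that vertex. We were unable to verify this
  step. Nothing below depends on it.} The algorithm of \cite{DDGW26}
takes $O(\log n/\eps^5)$ amortized time on simple graphs. For fixed
$\eps$ this beats our amortized bound, but it comes without a worst-case
bound on the update time.

\paragraph{Organization:} Section~\ref{sec:prelim} defines local
optimality and shows that it yields a dense subgraph.
Section~\ref{sec:worst} presents the data structure and its worst-case
analysis. Section~\ref{sec:amortized} proves the amortized bound.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM. We assume that $n\ge2$, that there are no loops,
and that $m$ and $1/\eps$ are bounded by a polynomial in $n$.
Initialization takes $O(n)$ time. A deletion is given a pointer to its
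edge; finding the edge from its endpoints in a search tree would add only
$O(\log n)$ time. Throughout, $b$ is an odd integer with
\[
  b\ge 500\ln n/\eps^2 \qquad\text{and}\qquad b=O(\log n/\eps^2).
\]

\subsection{Min-max orientations}

Every edge has $b$ \emph{tokens}. A \emph{fractional orientation} $y$
gives $y(e,u)$ tokens of the edge $e=\{u,v\}$ to $u$ and the remaining
$y(e,v)=b-y(e,u)$ tokens to $v$. We define the \emph{load} of $v$ and the
maximum fractional in-degree by
\[
  d_y(v)=b+\sum_{e\ni v}y(e,v),
  \qquad
  \mu_y=\max_v \frac{d_y(v)-b}{b}.
\]
The offset $b$ saves us from treating small loads separately. All
$b|E(S)|$ tokens of $E(S)$ lie in $S$, so $\rho\le\mu_y$. This is weak
duality for the linear program of \cite{Cha00}.

\subsection{Locally optimal orientations}

Let $t_0=b$ and $t_{i+1}=\lceil(1+1/b)t_i\rceil$. As $t_i\ge b$, we have
$1+1/b\le t_{i+1}/t_i\le 1+2/b$. The \emph{level} $\ell(d)$ of an integer
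$d\ge b$ is the index $i$ with $t_i\le d<t_{i+1}$. Changing $d$ by one
changes its level by at most one, and for every integer $k\ge0$,
\begin{equation}\label{eq:levels}
  d'\le(1+1/b)^k d \quad\Longrightarrow\quad \ell(d')\le\ell(d)+k.
\end{equation}
In particular, doubling a load adds at most $b$ to its level. Write
$\ell_y(v)=\ell(d_y(v))$. We call $y$ \emph{locally optimal} if, for
every edge $e=\{u,v\}$,
\[
  y(e,v)>0 \quad\Longrightarrow\quad \ell_y(v)\le\ell_y(u)+13 .
\]
The next lemma is the level-set argument of \cite{SW20,CQ22} in our
notation.

\begin{lemma}\label{lem:dense}
  Let $y$ be locally optimal, let $p=\max_v\ell_y(v)$, and let
  $S_i=\{v:\ell_y(v)\ge p-13i\}$ for $i\ge0$. If $i$ is the first index
  with $|S_{i+1}|\le(1+\eps/2)|S_i|$, then $S_{i+1}$ has density at least
  $(1-\eps)\mu_y$.
\end{lemma}

\begin{proof}
  We may assume that $G$ has an edge. Then $\mu_y\ge1/2$, so the maximum
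  load $\Delta=b(1+\mu_y)$ is at most $3b\mu_y$. Since
  $(1+\eps/2)^i\le|S_i|\le n$, we have $i\le3\ln n/\eps$, and hence
  $2(13i+1)/b\le\eps/6$. Every $v\in S_i$ therefore satisfies
  \[
    d_y(v)\ge(1+2/b)^{-(13i+1)}\,t_{p+1}\ge(1-\eps/6)\Delta
    \ge b+(1-\eps/2)b\mu_y .
  \]
  By local optimality, each token held in $S_i$ belongs to an edge of
  $E(S_{i+1})$. Thus
  $|E(S_{i+1})|\ge(1-\eps/2)\mu_y|S_i|\ge(1-\eps)\mu_y|S_{i+1}|$.
\end{proof}

\section{Data structure with worst-case update time guarantee}
\label{sec:worst}

This section proves the following theorem, and with it the first three
parts of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:worst}
  The data structure of Figure~\ref{fig:code} maintains a locally optimal
  fractional orientation in $O(m+n)$ space and $O(b^2\log(2+\rho))$
  worst-case time per update.
\end{theorem}

\subsection{High-level overview}

We store a fractional orientation $y$ and a counter $d(v)$ for each
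vertex. Between updates $d(v)=d_y(v)$. During an update the counters lag
behind, and they catch up one unit at a time. The level of a vertex is
read from its counter: $\ell(v)=\ell(d(v))$.

Tokens only move downhill. A token of $e=\{u,v\}$ can \emph{slide} from
$v$ to $u$ if $y(e,v)>0$ and $\ell(v)>\ell(u)$. In that case we say that
$e$ is \emph{$(+1)$-usable at $v$}, because it can relieve a surplus at
$v$, and \emph{$(-1)$-usable at $u$}, because it can fill a deficit at
$u$.

\paragraph{Owners and labels.}
The endpoint holding more than $b/2$ tokens of $e$ is its \emph{owner},
and the other endpoint is its \emph{guest}. Each edge has a \emph{label}
$\varphi(e)$, which is a recent level of its owner. A vertex $v$ keeps
\begin{itemize}
\item two first-in first-out queues $Q_{+1}(v)$ and $Q_{-1}(v)$, each
  containing all edges that $v$ owns;
\item the set $P_{-1}(v)$ of edges whose guest is $v$, and its subset
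  $P_{+1}(v)$ of edges with $y(e,v)>0$.
\end{itemize}
When an edge is created or changes owner, it joins the back of both
queues of its new owner, and its label is set to that owner's level.

\begin{figure}[t]
  \begin{framed}
    \small
    \noindent\texttt{insert}$(e=\{u,v\})$, where $\ell(v)\le\ell(u)$
    \begin{enumerate}
    \item Create $e$ with all $b$ tokens at $v$. Call $\settle(v,+1)$ a
      total of $b$ times.
    \end{enumerate}
    \noindent\texttt{delete}$(e=\{u,v\})$
    \begin{enumerate}
    \item Remove $e$. For each token of $e$, call $\settle(w,-1)$, where
      $w$ is the endpoint that held it.
    \end{enumerate}
    \noindent$\settle(v,\sigma)$, where $\sigma\in\{+1,-1\}$
    \begin{enumerate}
    \item Let $e$ be the front of $Q_\sigma(v)$, and let
      $f\in P_\sigma(v)$ minimize $\sigma\varphi(f)$. (If one of them
      does not exist, skip the instructions that concern it.)
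    \item \emph{Slide.} If $e$ or $f$ is $\sigma$-usable at $v$, slide
      one token along one such edge, and call $\settle(u,\sigma)$ for its
      other endpoint $u$.
    \item \emph{Commit.} Otherwise add $\sigma$ to $d(v)$, move $e$ to
      the back of $Q_\sigma(v)$, and set $\varphi(e)=\ell(v)$.
    \end{enumerate}
  \end{framed}
  \vspace{-1em}
  \caption{The update procedures.}\label{fig:code}
\end{figure}

\paragraph{The data structure:}
See Figure~\ref{fig:code}. An update starts $b$ \emph{chains} of calls to
\settle. Levels strictly decrease along a chain if $\sigma=+1$, and
strictly increase if $\sigma=-1$. So each chain ends, and it ends with
exactly one commit.

A slide passes one unit of the discrepancy $d_y-d$ to the next vertex of
the chain, and a commit cancels that unit. During an insertion the
discrepancies are thus nonnegative with sum at most $b$, during a
deletion they are nonpositive, and after either they are zero. It follows
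that at all times $d(v)\ge b$ and $v$ holds at most $d(v)$ tokens.
Consequently
\begin{equation}\label{eq:own}
  \text{$v$ owns at most $2d(v)/b$ edges.}
\end{equation}

\subsection{Maintaining a locally optimal orientation}

We view an execution as a sequence of \emph{steps}. A step is the
creation or removal of an edge, a slide, or a commit. The lemmas below
apply to all states between steps, including those in the middle of an
update. A commit of $\settle(v,\sigma)$ is called a
\emph{$\sigma$-commit at $v$}, and it \emph{visits} the edge at the front
of $Q_\sigma(v)$. We first show that an owner cannot move far without
visiting each of its edges.

\begin{lemma}\label{lem:queue}
  Suppose that, throughout some time interval, $v$ owns $e$ and no
  $\sigma$-commit at $v$ visits $e$. Then $\sigma\ell(v)$ increases by at
  most $3$ over the interval.
\end{lemma}

\begin{proof}
  Let $d$ and $d'$ be the first and last values of $d(v)$. Each
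  $\sigma$-commit at $v$ removes one of the edges ahead of $e$ in
  $Q_\sigma(v)$, and edges join only at the back. By \eqref{eq:own} there
  are at most $2d/b$ such commits, so $\sigma(d'-d)\le2d/b$. For $b\ge6$,
  both $1+2/b$ and $(1-2/b)^{-1}$ are at most $(1+1/b)^3$. Now apply
  \eqref{eq:levels}.
\end{proof}

Applying Lemma~\ref{lem:queue} with both signs to the interval since
$\varphi(e)$ was last set gives
\begin{equation}\label{eq:label}
  |\varphi(e)-\ell(w)|\le3 \qquad\text{for every edge $e$ with owner $w$.}
\end{equation}
Labels are therefore accurate enough for a guest to notice any large gap.

\begin{lemma}\label{lem:guest}
  Suppose that $v$ is the guest of $e=\{u,v\}$, that $e$ is
  $\sigma$-usable at $v$, and that $|\ell(u)-\ell(v)|\ge7$. Then the next
  step is not a $\sigma$-commit at $v$.
\end{lemma}

\begin{proof}
  We have $e\in P_\sigma(v)$, so a call $\settle(v,\sigma)$ selects some
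  $f$ with $\sigma\varphi(f)\le\sigma\varphi(e)$. Let $w$ own $f$. By
  \eqref{eq:label},
  \[
    \sigma\ell(w)\le\sigma\varphi(f)+3\le\sigma\varphi(e)+3
    \le\sigma\ell(u)+6<\sigma\ell(v).
  \]
  The higher endpoint of $f$ holds a token of $f$: if $\sigma=+1$ it is
  $v$ and $f\in P_{+1}(v)$, and if $\sigma=-1$ it is the owner $w$. Hence
  $f$ is $\sigma$-usable at $v$, and the call slides.
\end{proof}

\begin{lemma}\label{lem:gap}
  At all times, every edge $e=\{u,v\}$ with $y(e,v)>0$ has
  $\ell(v)-\ell(u)\le13$.
\end{lemma}

\begin{proof}
  Call $\ell(v)-\ell(u)$ the \emph{gap}, and suppose that it is now at
  least $7$. Take the longest interval, ending now, throughout which $e$
  exists, $y(e,v)>0$, and the gap is at least $7$. The vertex $v$
  receives tokens of $e$ only when the gap is at most $0$. So the
  interval was opened by a commit, and it begins with gap exactly $7$.

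  Throughout the interval, $e$ is $(+1)$-usable at $v$ and $(-1)$-usable
  at $u$, and its tokens slide only from $v$ to $u$. The interval thus
  consists of a period in which $v$ owns $e$, followed by a period in
  which $u$ owns $e$. Either period may be empty.

  In the first period no $(+1)$-commit at $v$ visits $e$, because such a
  call would slide instead. So $\ell(v)$ rises by at most $3$, by
  Lemma~\ref{lem:queue}, while $\ell(u)$ does not fall, by
  Lemma~\ref{lem:guest}. Symmetrically, in the second period $\ell(u)$
  falls by at most $3$ and $\ell(v)$ does not rise. The gap is therefore
  at most $7+3+3$.
\end{proof}

Between updates $\ell(v)=\ell_y(v)$, so $y$ is locally optimal.

\subsection{Running time analysis}

Let $\rho$ be the optimum density just before an update. At that moment
$\mu_y\le2\rho$ by Lemma~\ref{lem:dense}. During the update every counter
stays at most $b(2+2\rho)$, so by \eqref{eq:levels} every level is at
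most $L=b\lceil\log_2(2+2\rho)\rceil$.

\begin{lemma}\label{lem:time}
  The data structure can be stored in $O(m+n)$ space so that an update
  with $s$ slides takes $O(s+L)$ time.
\end{lemma}

\begin{proof}
  Each vertex stores $\ell(v)$ and $t_{\ell(v)}$. These are updated in
  $O(1)$ time, since $t_{i-1}=\lfloor bt_i/(b+1)\rfloor$. The queues are
  doubly linked lists. Each $P_\sigma(v)$ is a \emph{bucket list}: a
  sorted doubly linked list of nonempty buckets, one for each label
  present, where each bucket is a doubly linked list of edges. An edge
  appears in at most four lists and has pointers to its places in them,
  so the space is linear.

  In a bucket list it takes $O(1)$ time to find an extreme label, remove
  an edge, or change a label by $O(1)$. This covers the choice of $f$. It
  also covers commits, which change a label by at most $4$, by
  \eqref{eq:label}.

  To add an edge to a bucket list, we walk down from the largest label.
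  For a newly created edge this takes $O(L)$ time. The only other
  additions follow a slide, when the edge used may have to be added to
  the sets $P_\sigma(v)$ of its guest $v$. The levels of its endpoints
  differ by at most $13$, by Lemma~\ref{lem:gap} applied before the
  slide. Its label is thus at least $\ell(v)-16$, by \eqref{eq:label}.
  Since owners hold tokens, the same two facts show that every label in
  $P_\sigma(v)$ is at most $\ell(v)+16$. So this walk takes $O(1)$ time.
  Finally, an update has only $b\le L$ commits.
\end{proof}

Each of the $b$ chains has at most $L$ slides, so an update takes $O(bL)$
time. This proves Theorem~\ref{thm:worst}.

\paragraph{Queries.}
We keep the vertices in one more bucket list, keyed by $d(v)$, at a cost
of $O(1)$ per commit. Its top bucket gives $\mu_y$, and we return
$\lambda=(1-\eps)\mu_y$. Lemma~\ref{lem:dense} and $\rho\le\mu_y$ show
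that $(1-\eps)\rho\le\lambda\le\rho$. The sets $S_0,S_1,\dots$ of that
lemma are the successive top segments of the list. To report a subgraph,
we output vertices from the top down, count them, and stop as soon as we
complete a set $S_{i+1}$ with $|S_{i+1}|\le(1+\eps/2)|S_i|$. Every
earlier set adds a new vertex, so the time is $O(1)$ per vertex.

\begin{remark}
  Take $\eps=1/2$ and direct each edge to its owner. This maintains an
  integral orientation of in-degree at most $2\mu_y\le4\rho$ in
  $O(\log^2 n\log(2+\rho))$ worst-case time. For constant arboricity and
  constant degree, the best previous worst-case bound listed in
  \cite{MNS26} is $O(\log^3 n)$.
\end{remark}

\section{Amortized update time}\label{sec:amortized}

We now remove the factor $\log(2+\rho)$ on average.

\begin{theorem}\label{thm:amortized}
  The first $T$ updates make at most $6b^2T$ slides in total.
\end{theorem}

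As $L=O(b\log n)=O(b^2)$, Lemma~\ref{lem:time} turns this into an
amortized update time of $O(b^2)$, which is the last part of
Theorem~\ref{thm:main}.

\subsection{Comparing two locally optimal orientations}

\begin{lemma}\label{lem:compare}
  If $y$ and $z$ are locally optimal fractional orientations of the same
  graph, then $|\ell_y(v)-\ell_z(v)|\le2b$ for every vertex $v$.
\end{lemma}

\begin{proof}
  Fix $v$, and for $i\ge0$ let
  \[
    R_i=\{u:\ \ell_y(u)\ge\ell_y(v)-13i
    \ \text{ and }\ \ell_z(u)\le\ell_z(v)+13i\}.
  \]
  These sets are nested and contain $v$. We claim that each edge $e$ has
  at least as many tokens in $R_{i+1}$ under $z$ as it has in $R_i$ under
  $y$. This is clear if $e$ lies inside $R_{i+1}$ or has no endpoint in
  $R_i$. Otherwise $e=\{u,w\}$ with $w\in R_i$ and $u\notin R_{i+1}$.
  Then either $\ell_y(u)<\ell_y(w)-13$, which forces $y(e,w)=0$, or
  $\ell_z(u)>\ell_z(w)+13$, which forces $z(e,w)=b$. The claim holds in
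  both cases. Summing over the edges and adding the offsets gives
  \[
    \sum_{u\in R_i}d_y(u)\le\sum_{u\in R_{i+1}}d_z(u).
  \]
  Choose $i\le\log_2 n$ with $|R_{i+1}|\le2|R_i|$. By averaging, some
  $w\in R_i$ and $u\in R_{i+1}$ have $d_y(w)\le2d_z(u)$. Then
  \eqref{eq:levels} gives
  \[
    \ell_y(v)-13i\le\ell_y(w)\le\ell_z(u)+b\le\ell_z(v)+13(i+1)+b .
  \]
  Since $13(2i+1)\le b$, we get $\ell_y(v)\le\ell_z(v)+2b$. The other
  direction is symmetric.
\end{proof}

\subsection{Running time analysis}

For a vector $d$ of loads, define
\[
  \Phi(d)=\sum_{v}\ \sum_{j=b}^{d(v)-1}\ell(j),
\]
and let $\Phi^*(G)$ be the minimum of $\Phi(d_z)$ over the fractional
orientations $z$ of $G$. Every minimizer is locally optimal. Indeed,
moving a token from $v$ to $u$ changes $\Phi$ by
$\ell(d_z(u))-\ell(d_z(v)-1)$, and this is negative if
$\ell_z(v)\ge\ell_z(u)+2$.

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
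  Consider an update to an edge $e$ that makes $s$ slides. Put
  $\sigma=+1$ for an insertion and $\sigma=-1$ for a deletion. Let $h$ be
  the smaller level of the endpoints of $e$ just before the update. There
  are $b$ commits, so no level changes by more than $b$ during the
  update. We show that both $\Phi$ and $\Phi^*$ change by about
  $\sigma bh$, except that $\Phi$ also loses one unit per slide.

  \emph{The change in $\Phi$.} Each chain starts at an endpoint that held
  a token of $e$ when $e$ was created or removed. By Lemma~\ref{lem:gap},
  its starting level is within $b+13$ of $h$. A chain with $s'$ slides
  thus commits at a level $k$ with $\sigma k\le\sigma h+b+13-s'$, and the
  commit changes $\Phi$ by at most $\sigma k+1$. Summing over the $b$
  chains, $\Phi$ changes by at most $\sigma bh+b(b+14)-s$.

  \emph{The change in $\Phi^*$.} Let $G^+$ and $G^-$ be the graphs with
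  and without $e$, and let $z^+$ and $z^-$ be minimizers for them. Apply
  Lemma~\ref{lem:compare} before and after the update. It shows that,
  under both $z^+$ and $z^-$, each vertex has a level within $3b$ of its
  level in the data structure before the update. Adding or removing $b$
  tokens shifts a level by at most $b$ more. So adding $e$ to $z^-$, with
  all tokens at the endpoint that defines $h$, costs at most $h+4b$ per
  token. Removing $e$ from $z^+$ saves at least $h-4b$ per token. Hence
  \[
    b(h-4b)\le\Phi^*(G^+)-\Phi^*(G^-)\le b(h+4b),
  \]
  and the update changes $\Phi^*$ by at least $\sigma bh-4b^2$.

  Altogether, $\Phi-\Phi^*$ changes by at most $5b^2+14b-s\le6b^2-s$.
  This difference starts at zero and is nonnegative between updates.
  Summing over the first $T$ updates finishes the proof.
\end{proof}

\end{document}
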